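# All Eight CP Asymmetries from Untagged $\bar B_s,B_s\to K^+K^-\bar ll$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The angular distribution of $\bar B_s\to\phi(\to K^+K^-)\bar ll$ contains eight CP asymmetries. Four are known to survive in an untagged sample. We show that interference with the $K^+K^-$ S-wave under the $\phi$ peak gives access to the other four, including the T-odd asymmetry $A_7^D$, without tagging and without resolving $B_s$ oscillations. The untagged distribution has ten CP-odd and ten CP-even moments. Under explicit non-degeneracy conditions, the CP-odd ones vanish if and only if CP is conserved in the decay, for arbitrary form factors and non-local hadronic amplitudes. If the non-local terms carry no weak phase, the twenty moments generically fix all amplitudes up to a finite ambiguity, with no hadronic input beyond the line shapes. At large recoil we obtain the reconstruction in closed form, including $P_5'$ and the forward-backward asymmetry. An analytic estimate gives an effective tagging power of order one percent.

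## 1 Introduction

Angular analyses of $b\to s\bar ll$ transitions test whether the CKM matrix is the only source of CP violation. A decay into a vector meson has eight CP asymmetries, $A_{\rm CP}$, $A_{3,6,9}$ and $A^D_{4,5,7,8}$ [1,2]. Bobeth, Hiller and Piranishvili [1] found them to be at most about one percent in the Standard Model (SM), while the T-odd ones can be of order one with New Physics. They also showed that $A_5^D$, $A_6$, $A_8^D$ and $A_9$ can be measured in untagged $B_s\to\phi\bar ll$ decays.

This leaves out $A_{\rm CP}$, $A_3$, $A_4^D$ and $A_7^D$. The last has the widest New Physics range in [1] and is the main probe of the phase of $C_{10}$. The division into four untagged and four tagged asymmetries persists in the low recoil analysis [3] and in the time-dependent formalism [4]. The LHCb analysis [5] measures the first four, notes that $P_5'$ is inaccessible to it, and treats the S-wave as a systematic effect. Recent proposals for the missing observables use flavor tagging and resolved oscillations [6,7].

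Here we recover them from the S-wave. Several ingredients are known:

- The $K^+K^-$ S-wave has the CP parity opposite to that of the longitudinal $\phi$, as used in $B_s\to J/\psi K^+K^-$ [8].
- Bhattacharya, Datta, Duraisamy and London [9] observed that such a scalar component puts direct CP asymmetries into untagged $B_s\to K^{*0}\bar K^{*0}$ samples, and LHCb has measured them [10]. This is the closest precursor of our idea.
- Algueró et al. [11] showed for the self-tagging decay $B\to K\pi\bar ll$ that the dependence on the hadronic mass doubles the number of S–P observables.

To our knowledge, the completeness and reconstruction statements below (Results 1–3) are new.

Section 2 gives the angular distribution and Section 3 the untagged moments. Section 4 contains the two results that hold to all orders in QCD. Section 5 treats large recoil and the statistical cost. We summarize in Section 6. Appendices A–C contain the longer calculations.

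## 2 Angular Distribution with S- and P-Waves

We work at fixed dilepton mass squared $q^2$ and assume the following throughout.

1. The Hamiltonian contains $\mathcal O_{7,9,10}$ and $\mathcal O'_{7,9,10}$ of [1] with complex coefficients, and hadronic operators that reach the leptons through a photon. Lepton masses and QED corrections are neglected.
2. Near the $\phi$ peak only S- and P-waves contribute. As in [11], their dependence on the $K^+K^-$ mass $m$ factorizes into line shapes $g_S(m)$ and $g_P(m)$, with $\int dm^2|g_{S,P}|^2=1$. These are known up to constant phases.
3. CP violation in mixing and the production asymmetry are neglected.

The $\bar B_s$ amplitudes are $A_a^\chi$, with $\chi=L,R$ and $a=S,0,\parallel,\perp$. Here $S$ labels the S-wave. Conjugating the weak phases gives $\bar A_a^\chi$. After removing the overall CKM factor,

$$A_a^{L,R}=V_a\mp X_a,\qquad X_a=(C_{10}-C_{10}')F_a\ \ (a=S,0,\parallel),\qquad X_\perp=(C_{10}+C_{10}')F_\perp . \tag{2.1}$$

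The $F_a$ are local form factors times kinematic factors. All non-local effects reside in $V_a$, because the photon has a vector coupling to leptons. By parity, the amplitudes $S,0,\parallel$ arise from the axial quark current and share one Wilson coefficient. Eq. (2.1) is exact in QCD.

We use the angles $\theta_l,\theta_K,\varphi$ of [1], defined by $l^-$ and $K^-$ for both flavors. Put

$$Z=g_PA_0\cos\theta_K+g_SA_S/\sqrt3,\qquad T_{\parallel,\perp}=g_PA_{\parallel,\perp}\sin\theta_K,$$

and let $[\ \cdot\ ]_\pm$ denote the $L$ term plus or minus the $R$ term. The distribution of [11] then reads

$$
\begin{aligned}
\frac{32\pi}{9}\frac{d^5\Gamma}{dq^2dm^2d\Omega}={}&2\sin^2\theta_l\,[|Z|^2]_++\tfrac12(1+\cos^2\theta_l)\,[|T_\perp|^2+|T_\parallel|^2]_+\\
&+\tfrac12\sin^2\theta_l\cos2\varphi\,[|T_\perp|^2-|T_\parallel|^2]_+\\
&+\sqrt2\sin2\theta_l\big(\cos\varphi\,{\rm Re}[ZT_\parallel^*]_++\sin\varphi\,{\rm Im}[ZT_\perp^*]_+\big)\\
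&+2\sqrt2\sin\theta_l\big(\cos\varphi\,{\rm Re}[ZT_\perp^*]_-+\sin\varphi\,{\rm Im}[ZT_\parallel^*]_-\big)\\
&+2\cos\theta_l\,{\rm Re}[T_\parallel T_\perp^*]_--\sin^2\theta_l\sin2\varphi\,{\rm Im}[T_\parallel T_\perp^*]_+ ,
\end{aligned}\tag{2.2}
$$

where $d\Omega=d\cos\theta_l\,d\cos\theta_K\,d\varphi$.

CP acts on the final state as $(\theta_l,\theta_K,\varphi)\to(\pi-\theta_l,\pi-\theta_K,-\varphi)$. Inspection of (2.2) shows that the $B_s$ distribution follows from $A_a^\chi\to\eta_a\bar A_a^\chi$, with

$$\eta_0=\eta_\parallel=+1,\qquad \eta_\perp=\eta_S=-1. \tag{2.3}$$

Thus $A_S$ multiplies the same lepton-angle functions as $A_0$, but with a relative sign that depends on the flavor. This sign takes the place of a tag.

## 3 CP Asymmetries and Untagged Moments

Define

$$B^\pm_{ab}=[A_aA_b^*]_\pm,\qquad \Delta^\pm_{ab}=B^\pm_{ab}-\bar B^\pm_{ab},\qquad \Sigma^\pm_{ab}=B^\pm_{ab}+\bar B^\pm_{ab}.$$

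We omit the superscript $+$ on diagonal entries and put $N=\Sigma_{00}+\Sigma_{\parallel\parallel}+\Sigma_{\perp\perp}$. The asymmetries of [1] are

$$
\begin{aligned}
NA_{\rm CP}&=\Delta_{00}+\Delta_{\parallel\parallel}+\Delta_{\perp\perp}, & NA_5^D&=-\tfrac{3}{\sqrt2}{\rm Re}\,\Delta^-_{0\perp},\\
NA_3&=\tfrac34(\Delta_{\perp\perp}-\Delta_{\parallel\parallel}), & NA_6&=3\,{\rm Re}\,\Delta^-_{\parallel\perp},\\
NA_4^D&=-\tfrac{3}{2\sqrt2}{\rm Re}\,\Delta^+_{0\parallel}, & NA_8^D&=-\tfrac{3}{2\sqrt2}{\rm Im}\,\Delta^+_{0\perp},\\
NA_7^D&=-\tfrac{3}{\sqrt2}{\rm Im}\,\Delta^-_{0\parallel}, & NA_9&=-\tfrac32{\rm Im}\,\Delta^+_{\parallel\perp}.
\end{aligned}\tag{3.1}
$$

At decay time $t=0$ the untagged distribution depends on

$$U^\pm_{ab}=B^\pm_{ab}+\eta_a\eta_b\bar B^\pm_{ab}. \tag{3.2}$$

At later times it is a linear combination of $e^{-\Gamma_Lt}$ and $e^{-\Gamma_Ht}$, where $\Gamma_{L,H}$ are the widths of the mass eigenstates [1,4]. In the spirit of the time moments of [12], we weight each event with

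$$\omega(t)=\Gamma_L+\Gamma_H-\Gamma_L\Gamma_H\,t,\qquad \int_0^\infty dt\,\omega(t)\,e^{-\Gamma_{L,H}t}=1 . \tag{3.3}$$

The weighted time integral returns (3.2) exactly, for any mixing phase $\Phi_M$. Without the weight there are corrections of order $y=(\Gamma_L-\Gamma_H)/(\Gamma_L+\Gamma_H)\simeq0.06$.

The phase of $g_Sg_P^*$ varies across the $\phi$ peak, so its real and imaginary parts are linearly independent functions of $m$. Each S–P term in (2.2) therefore yields a complex number [11]. The untagged sample provides twenty real moments:

| | real moments | complex moments |
|---|---|---|
| CP-even ($U=\Sigma$) | $U_{00},\ U_{\parallel\parallel},\ U_{\perp\perp},\ U_{SS},\ {\rm Re}\,U^+_{0\parallel},\ {\rm Im}\,U^-_{0\parallel}$ | $U^+_{S\perp},\ U^-_{S\perp}$ |
| CP-odd ($U=\Delta$) | ${\rm Re}\,U^-_{b\perp},\ {\rm Im}\,U^+_{b\perp}$ for $b=0,\parallel$ | $U^+_{S0},\ U^+_{S\parallel},\ U^-_{S\parallel}$ |

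The four real CP-odd moments give the right column of (3.1).

The nine pure P-wave moments can miss CP violation entirely. Suppose there are no strong phases, so that $\bar A_a^\chi=A_a^{\chi*}$ for the P-wave. Then ${\rm Im}\,U^-_{0\parallel}$ and ${\rm Re}\,U^-_{b\perp}$ vanish. The other six moments depend only on $V_aV_b^*+X_aX_b^*$. A common phase rotation of $C_{10}$ and $C_{10}'$ leaves all nine unchanged, although it changes $A_7^D\propto{\rm Im}(V_0X_\parallel^*+X_0V_\parallel^*)$.

## 4 Results to All Orders in QCD

### 4.1 A complete null test

In this subsection $V_a$ and $\bar V_a$ are arbitrary, unrelated complex numbers. Charm loops, up-quark loops and CP-violating four-quark operators are all allowed. For $a=S,0,\parallel$ write

$$v_a=V_a/X_a=e_a+d_a,\qquad \bar v_a=\bar V_a/\bar X_a=e_a-d_a .$$

**Result 1.** *Assume*

- *(a) $X_SX_0X_\parallel\neq0$;*
- *(b) the pair $(v_S,\bar v_S)$ equals neither $(0,0)$ nor $(\bar v_\parallel^*,v_\parallel^*)$;*
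- *(c) $U_{00}U_{\parallel\parallel}>({\rm Re}\,U^+_{0\parallel})^2+({\rm Im}\,U^-_{0\parallel})^2$.*

*Then the ten CP-odd untagged moments vanish if and only if $\bar A_a^\chi=e^{i\theta}A_a^\chi$ for all $a,\chi$, with one common phase $\theta$. In particular, if any of the eight asymmetries is non-zero, so is a CP-odd untagged moment.*

The "if" part is immediate. For the converse, multiply all barred amplitudes by a common phase such that $\bar X_a=X_a$ for $a=S,0,\parallel$. This is possible by (2.1) and changes no moment. With $K_{ab}=X_aX_b^*$ we have, for $a,b\in\{S,0,\parallel\}$,

$$B^+_{ab}=2K_{ab}(1+v_av_b^*),\qquad B^-_{ab}=-2K_{ab}(v_a+v_b^*),$$

and hence

$$\Delta^+_{ab}=4K_{ab}(e_ad_b^*+d_ae_b^*),\qquad \Delta^-_{ab}=-4K_{ab}(d_a+d_b^*). \tag{4.1}$$

The three complex CP-odd moments give

$$
\begin{aligned}
\mu_1&\equiv-U^-_{S\parallel}/(4K_{S\parallel})=d_S+d_\parallel^*,\\
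\mu_2&\equiv U^+_{S\parallel}/(4K_{S\parallel})=e_\parallel^*d_S+e_Sd_\parallel^*,\\
\mu_3&\equiv U^+_{S0}/(4K_{S0})=e_0^*d_S+e_Sd_0^* .
\end{aligned}\tag{4.2}
$$

For the P-wave we use the two-component vectors of [13], $n_a=(A_a^L,\eta_aA_a^{R*})^T$. They satisfy

$$n_\parallel^\dagger n_0={\rm Re}\,B^+_{0\parallel}+i\,{\rm Im}\,B^-_{0\parallel},\qquad n_\perp^\dagger n_b={\rm Re}\,B^-_{b\perp}+i\,{\rm Im}\,B^+_{b\perp}\quad(b=0,\parallel). \tag{4.3}$$

Write $n_a=\nu_a+\delta_a$ and $\bar n_a=\nu_a-\delta_a$. Then $\delta_b=(X_bd_b,X_b^*d_b^*)^T$ for $b=0,\parallel$, and

$${\rm Re}\,U^-_{b\perp}+i\,{\rm Im}\,U^+_{b\perp}=2(\nu_\perp^\dagger\delta_b+\delta_\perp^\dagger\nu_b). \tag{4.4}$$

Now let all CP-odd moments vanish. From $\mu_1=\mu_2=0$ we get $d_\parallel^*=-d_S$ and $(e_\parallel^*-e_S)d_S=0$. If $e_\parallel^*=e_S$, then $(v_S,\bar v_S)=(\bar v_\parallel^*,v_\parallel^*)$, which (b) excludes. Thus $d_S=d_\parallel=0$. Condition (b) now gives $e_S\ne0$, so $\mu_3=0$ implies $d_0=0$.

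It follows that $n_b=\bar n_b=\nu_b$ for $b=0,\parallel$. By (4.3), condition (c) says that the Gram determinant of $\nu_0$ and $\nu_\parallel$ is positive, so they span $\mathbb C^2$. By (4.4), $\delta_\perp$ is orthogonal to both and vanishes. This proves Result 1.

The same equations give an exact inversion. If (a) holds, $e_S\notin\{0,e_\parallel^*\}$, and $\nu_0,\nu_\parallel$ are independent, then

$$d_S=\frac{\mu_2-e_S\mu_1}{e_\parallel^*-e_S},\qquad d_\parallel^*=\mu_1-d_S,\qquad d_0^*=\frac{\mu_3-e_0^*d_S}{e_S}, \tag{4.5}$$

and (4.4) fixes $\delta_\perp$. Inserting these in (4.1) and in $\Delta_{\perp\perp}=4\,{\rm Re}\,\nu_\perp^\dagger\delta_\perp$ gives the left column of (3.1).

All eight asymmetries are thus real-linear combinations of the CP-odd untagged moments, with coefficients built from $X_{S,0,\parallel}$, $e_a$ and $\nu_\perp$, and the normalization $N$. Errors in these coefficients can distort a signal but cannot produce one from vanishing moments.

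### 4.2 Reconstruction without hadronic input

The coefficients can themselves be fixed by the data. We now make two further assumptions. First, the local P-wave form factors are real, as appropriate for the narrow $\phi$. Second, the non-local amplitudes carry no weak phase. In the SM the latter neglects terms proportional to $V_{ub}V_{us}^*$. The six coefficients $C^{(\prime)}_{7,9,10}$ remain arbitrary complex numbers.

Separating their real and imaginary parts gives

$$V_a=h_a+iw_a,\quad \bar V_a=h_a-iw_a,\quad X_a=x_a+iz_a,\quad \bar X_a=x_a-iz_a . \tag{4.6}$$

The $h_a$ contain the non-local terms and are arbitrary complex numbers. For the P-wave, $w_a,x_a,z_a$ are real. For the S-wave they are complex, so we assume nothing about the phases of its form factors. By (2.1),

$$z_a=\tau x_a\quad(a=S,0,\parallel),\qquad \tau=\tan\arg(C_{10}-C_{10}').$$

There are thirteen real CP-even parameters, $(h_S,h_0,h_\parallel,h_\perp,x_S,x_0,x_\parallel,x_\perp)$. There are seven real CP-odd ones, $(w_S,w_0,w_\parallel,w_\perp,\tau,z_\perp)$. The total equals the number of moments.

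**Result 2.** *For all values of these twenty parameters outside a set of measure zero, the twenty untagged moments determine them up to finitely many possibilities. The same then holds for all eight CP asymmetries, all CP-averaged angular observables, and the weak phases of $C_{10}\pm C'_{10}$.*

The proof, in Appendix A, shows that the Jacobian determinant does not vanish identically. It also covers time integration without the weight (3.3), for any given $\Phi_M$ and all but finitely many $y$.

Some discrete ambiguity is unavoidable. The exchange $A_a\leftrightarrow\eta_a\bar A_a$ preserves (3.2) and reverses the left column of (3.1). It also reverses $x_\perp/x_\parallel$, so knowing the sign of that ratio removes this particular ambiguity. We have not counted the other solutions.

The exceptional set includes the CP-conserving points, where ten moments face thirteen parameters. A fit without input is therefore poorly conditioned near the SM. Appendix A shows that supplying the three local quantities $x_0,x_\parallel,x_\perp$ restores full rank at generic CP-conserving points. No information on the charm loop or the S-wave amplitudes is needed for this.

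## 5 Large Recoil

### 5.1 Closed-form reconstruction

At leading power in the large energy expansion, the heavy-to-collinear currents reduce to scalar, pseudoscalar and transverse structures [14]. By angular momentum and parity, only the pseudoscalar one produces a helicity-zero $K^+K^-$ pair. Its partonic coefficient is the same for the S- and P-wave. The form factor terms of QCD factorization [15], including vertex corrections, therefore obey

$$A_S^\chi=\kappa A_0^\chi,\qquad \bar A_S^\chi=\kappa\bar A_0^\chi,\qquad \kappa=F_S/F_0 . \tag{5.1}$$

Spectator scattering, annihilation and power corrections break this relation. For related connections between S- and P-wave observables in $B\to K\pi\bar ll$, see [11]. In the absence of right-handed currents, helicity conservation gives in addition [16]

$$A_\perp^\chi=-A_\parallel^\chi,\qquad \bar A_\perp^\chi=-\bar A_\parallel^\chi, \tag{5.2}$$

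up to power corrections. Neither approximation was used in Section 4.

**Result 3.** *(i) If (5.1) holds with $\kappa\ne0$, then $|\kappa|^2=U_{SS}/U_{00}$, $\Delta_{00}=U^+_{S0}/\kappa$, and*

$$A_4^D=-\frac{3}{2\sqrt2\,N}{\rm Re}\frac{U^+_{S\parallel}}{\kappa},\qquad A_7^D=-\frac{3}{\sqrt2\,N}{\rm Im}\frac{U^-_{S\parallel}}{\kappa},\qquad P_5'=\frac{\sqrt2\,{\rm Re}(U^-_{S\perp}/\kappa)}{\sqrt{U_{00}(U_{\parallel\parallel}+U_{\perp\perp})}} . \tag{5.3}$$

*(ii) Let (5.2) hold as well. Suppose the four products $c_\chi=A_S^\chi A_\parallel^{\chi*}$ and $\bar c_\chi=\bar A_S^\chi\bar A_\parallel^{\chi*}$ are non-zero, with $|c_L|\neq|\bar c_R|$. Then the untagged moments fix the complex number $\kappa$ uniquely. They fix the separate $\bar B_s$ and $B_s$ P-wave distributions up to at most two solutions, which differ only in the transverse rate asymmetry and the CP-averaged forward-backward asymmetry.*

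Part (i) follows by inserting (5.1) in (3.2). This gives $U^\pm_{Sb}=\kappa\Delta^\pm_{0b}$ for $b=0,\parallel$ and $U^\pm_{S\perp}=\kappa\Sigma^\pm_{0\perp}$. Eq. (3.1) and the definition of $P_5'$ [17] then yield (5.3). Part (ii) is proved in Appendix B. It needs no numerical value of any form factor or Wilson coefficient, and it does not require CP to be violated.

### 5.2 Standard Model conditioning and corrections

For $C_i'=0$ write $v_a=C_{9,a}/C_{10}$. At lowest order [1,15],

$$C_{9,S}=C_{9,0}=C_9+Y+2\hat m_bC_7^{\rm eff},\qquad C_{9,\parallel}=C_9+Y+\frac{2\hat m_b}{\hat s}C_7^{\rm eff}.$$

Here $Y$ is the quark-loop function, $\hat m_b=m_b/M_{B_s}$ and $\hat s=q^2/M_{B_s}^2$.

Take $\hat m_b=0.86$, $C_7^{\rm eff}=-0.31$ and $C_9\simeq-C_{10}\simeq4.2$. Then $v_S\simeq-1$. The difference $C_{9,0}-C_{9,\parallel}$ falls from about 15 at $q^2=1\,{\rm GeV}^2$ to about 2 at $6\,{\rm GeV}^2$, so $|v_\parallel-v_S|$ ranges from 3.5 to 0.5. For real amplitudes,

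$$\det(n_0,n_\parallel)=2X_0X_\parallel(v_0-v_\parallel).$$

The photon pole thus keeps the SM away from the degeneracies excluded by conditions (b) and (c). At low recoil the $v_a$ become nearly equal [3], and the inversion is much less stable.

The error made in (5.3) can be written exactly. With $\kappa=F_S/F_0$, eq. (4.1) gives

$$U^-_{S\parallel}/\kappa=\Delta^-_{0\parallel}-4K_{0\parallel}(d_S-d_0). \tag{5.4}$$

The remainder is itself CP-odd. If the only weak phase is that of $C_{10}$, then $d_a=iC_{9,a}\,{\rm Im}(1/C_{10})$. For real $K_{0\parallel}$, the relative error on $A_7^D$ is

$$\frac{{\rm Re}(C_{9,S}-C_{9,0})}{{\rm Re}(C_{9,0}-C_{9,\parallel})}.$$

For illustration, a non-local mismatch of 0.2 in the numerator gives between 1% and 10% over this range of $q^2$. Any error on $\kappa$ comes in addition.

### 5.3 Statistical cost

The asymmetry $A_7^D$ can be obtained by counting. Give each untagged event the sign of $\sin\varphi\ {\rm Re}(\kappa g_Sg_P^*)$. Assume (5.1), and neglect $y$ and the strong phases within the P-wave. Appendix C shows that the mean sign is

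$$\mathcal A=-\frac{\sqrt3\,\pi}{8}(1-f_S)\,|\kappa|\,\rho\,A_7^D,\qquad \rho=\int dm^2\,\Big|{\rm Re}\Big(\frac{\kappa}{|\kappa|}g_Sg_P^*\Big)\Big|, \tag{5.5}$$

where $f_S$ is the S-wave fraction. The corresponding count with perfectly known flavor and no mixing gives $-A_7^D/2$. For small $f_S$, the S-wave therefore acts as a tag of power

$$\epsilon_{\rm eff}\simeq\frac{3\pi^2}{16}\,\frac{f_S}{F_L}\,\rho^2, \tag{5.6}$$

where $F_L$ is the longitudinal fraction.

In a window of $\pm12$ MeV one expects $f_S=1$–$2\%$, and $F_L\simeq0.7$ at low $q^2$ [5]. A flat S-wave under a Breit–Wigner peak gives $\rho\simeq0.5$–$0.6$. Hence $\epsilon_{\rm eff}\simeq0.7$–$2\%$.

For comparison, conventional tagging at LHCb has a power of 4–6% [6]. Measuring the coefficient of $\cos\Delta m_st$ costs a factor $1/2$. A time resolution $\sigma_t=45$ fs [18] costs a further factor $e^{-(\Delta m_s\sigma_t)^2}\simeq0.53$. This leaves 1.1–1.6%. The two methods are of similar strength in this rough estimate, which ignores backgrounds, acceptance and the variation of $\kappa$ within a $q^2$ bin.

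## 6 Summary

Including the S-wave extends the untagged method of [1] from four CP asymmetries to all eight. The main features are:

- The ten CP-odd moments form a complete test of CP violation in the decay, for arbitrary non-local amplitudes satisfying conditions (a)–(c).
- If the non-local terms have no weak phase, the twenty moments generically determine all amplitudes up to a finite ambiguity.
- At large recoil, $A_4^D$, $A_7^D$ and $P_5'$ are simple ratios of untagged moments. Without right-handed currents, the data also calibrate $\kappa$.
- None of this requires tagging or resolved oscillations.

The phases of $C_9$ and $C_{10}$ are already being measured in the more abundant self-tagging $B\to K^*\mu^+\mu^-$ decay [19]. The present method offers an independent test in the $B_s$ system and can be combined with a tagged analysis. Its actual reach must be established by a detector-level study.

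## A The Jacobian of the Untagged Moments

Write $h_a=r_a+is_a$ for the P-wave. Substituting (4.6) in (3.2) gives, for $b=0,\parallel$,

$$
\begin{aligned}
U^+_{Sb}&=4i\,(w_Sh_b^*-h_Sw_b),\\
U^-_{S\parallel}&=-4i\,[\,w_Sx_\parallel-x_Sw_\parallel+\tau(x_Sh_\parallel^*-h_Sx_\parallel)\,],\\
{\rm Re}\,U^-_{b\perp}&=-4\,(s_bz_\perp+\tau x_bs_\perp),\\
{\rm Im}\,U^+_{b\perp}&=4\,(w_br_\perp+\tau x_bx_\perp-r_bw_\perp-x_bz_\perp).
\end{aligned}\tag{A.1}
$$

Call these moments $\mathcal M_-(p,o)$, where $p$ and $o$ are the CP-even and CP-odd parameters. They are linear in $o$.

The CP-even moments $\mathcal M_+(p,o)$ are the sum of a term quadratic in $o$ and their values at $o=0$. With $E_a^{L,R}=h_a\mp x_a$, those values are

$$
\begin{aligned}
U_{aa}&=2(|E_a^L|^2+|E_a^R|^2)=4(|h_a|^2+|x_a|^2),\\
U^\pm_{S\perp}&=2(E_S^LE_\perp^{L*}\pm E_S^RE_\perp^{R*}),\\
{\rm Re}\,U^+_{0\parallel}&=4(r_0r_\parallel+s_0s_\parallel+x_0x_\parallel),\\
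{\rm Im}\,U^-_{0\parallel}&=-4(s_0x_\parallel-x_0s_\parallel).
\end{aligned}\tag{A.2}
$$

Consider the map $\Psi_\lambda(p,o)=(\mathcal M_+(p,\lambda o),\mathcal M_-(p,o))$. For $\lambda\neq0$ it differs from the moment map $\Psi_1$ only by invertible rescalings of arguments and values. Its Jacobian determinant is continuous in $\lambda$. It therefore suffices to find one regular point of $\Psi_0$, which consists of (A.1) and (A.2). We choose

$$h_0=1,\quad h_\parallel=h_\perp=i,\quad h_S=2,\quad x_S=x_0=x_\parallel=x_\perp=1,$$
$$w_0=z_\perp=1,\quad w_S=w_\parallel=w_\perp=\tau=0 .$$

Let dots denote a variation that leaves all twenty expressions stationary. We show that it vanishes.

*Step 1.* The moment $U^+_{S\parallel}$ gives $\dot w_S=2i\dot w_\parallel$. Then $U^-_{S\parallel}$ gives

$$(2i-1)\dot w_\parallel-(2+i)\dot\tau=0 .$$

Since $\dot w_\parallel$ and $\dot\tau$ are real, $\dot w_\parallel=\dot\tau=\dot w_S=0$.

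*Step 2.* At our point $E_\perp^{L,R}=i\mp1$, $E_S^L=1$ and $E_S^R=3$. Put $\dot E_\perp^\chi=\gamma_\chi E_\perp^\chi$. Stationarity of $U^\pm_{S\perp}$ gives $\dot E_S^\chi=-\gamma_\chi^*E_S^\chi$. The moments $U_{\perp\perp}$ and $U_{SS}$ give

$${\rm Re}\,\gamma_L+{\rm Re}\,\gamma_R=0,\qquad {\rm Re}\,\gamma_L+9\,{\rm Re}\,\gamma_R=0 .$$

Hence $\gamma_\chi=i\alpha_\chi$ with real $\alpha_\chi$, and

$$2\dot x_\perp=\alpha_L-\alpha_R+i(\alpha_L+\alpha_R),\qquad 2\dot h_S=i(\alpha_L+3\alpha_R). \tag{A.3}$$

Reality of $x_\perp$ requires $\alpha_L+\alpha_R=0$. The moment $U^+_{S0}$ gives $\dot h_S=-2\dot w_0$, which is real. Thus $\alpha_L+3\alpha_R=0$ and $\dot w_0=0$. Both $\alpha_\chi$ vanish, and so do $\dot h_S,\dot x_S,\dot h_\perp,\dot x_\perp$.

*Step 3.* The last two lines of (A.1) now give

$$\dot s_0=0,\qquad \dot s_\parallel=\dot x_\parallel=-\dot z_\perp,\qquad \dot x_0=-\dot w_\perp-\dot z_\perp .$$

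The moment $U_{\parallel\parallel}$ gives $\dot s_\parallel+\dot x_\parallel=0$, so $\dot z_\perp=\dot s_\parallel=\dot x_\parallel=0$. Next, ${\rm Im}\,U^-_{0\parallel}$ gives $\dot x_0=0$, hence $\dot w_\perp=0$. Finally, $U_{00}$ gives $\dot r_0=0$, and ${\rm Re}\,U^+_{0\parallel}$ gives $\dot r_\parallel=0$.

The Jacobian determinant of $\Psi_1$ is therefore a non-zero polynomial, and $\Psi_1$ is a local diffeomorphism off a null set. By Sard's theorem its critical values form a null set, whose preimage is then also null. For any other value, all real solutions of the twenty polynomial equations are non-degenerate. By Bézout's theorem they are finite in number. This proves Result 2.

Without the weight (3.3), the moments are a known multiple of $U-yH$, where $H$ is quadratic in the amplitudes and depends on $\Phi_M$ [4]. At a regular point of $\Psi_1$, the Jacobian determinant of $U-yH$ is a polynomial in $y$ that is non-zero at $y=0$. The conclusion thus holds for all but finitely many $y$.

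Finally, hold $x_0,x_\parallel,x_\perp$ fixed and take the same $p$ with $o=0$. Step 1 is unchanged. In (A.3), $\dot x_\perp=0$ gives $\alpha_L=\alpha_R=0$. The four moments $U_{00}$, $U_{\parallel\parallel}$, ${\rm Im}\,U^-_{0\parallel}$, ${\rm Re}\,U^+_{0\parallel}$ give, in turn, $\dot r_0=\dot s_\parallel=\dot s_0=\dot r_\parallel=0$. The moments $U^+_{S0}$, ${\rm Re}\,U^-_{\parallel\perp}$, ${\rm Im}\,U^+_{0\perp}$ give, in turn, $\dot w_0=\dot z_\perp=\dot w_\perp=0$. The differential has rank seventeen at this point, and hence at generic CP-conserving points.

## B Reconstruction at Large Recoil

Let $U^{L,R}_{ab}=(U^+_{ab}\pm U^-_{ab})/2$. By (5.2), $U^\chi_{S\parallel}=c_\chi-\bar c_\chi$ and $U^\chi_{S\perp}=-c_\chi-\bar c_\chi$. All four products are therefore measured:

$$c_\chi=\tfrac12(U^\chi_{S\parallel}-U^\chi_{S\perp}),\qquad \bar c_\chi=-\tfrac12(U^\chi_{S\parallel}+U^\chi_{S\perp}).$$

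From the pure P-wave moments form

$$G=\tfrac12\big[{\rm Re}\,U^+_{0\parallel}-{\rm Re}\,U^-_{0\perp}+i\,({\rm Im}\,U^-_{0\parallel}-{\rm Im}\,U^+_{0\perp})\big].$$

Using (5.2) and then (5.1),

$$G=A_0^LA_\parallel^{L*}+(\bar A_0^R\bar A_\parallel^{R*})^*=c_L/\kappa+(\bar c_R/\kappa)^* .$$

This equation and its complex conjugate give

$$\frac1\kappa=\frac{Gc_L^*-G^*\bar c_R^*}{|c_L|^2-|\bar c_R|^2}. \tag{B.1}$$

All longitudinal–transverse interference terms of both flavors now follow from $c_\chi/\kappa$ and $\bar c_\chi/\kappa$. The longitudinal rates follow from

$$\sigma\equiv|\kappa|^2B_{00}=\tfrac12(U_{SS}+\kappa^*U^+_{S0}),\qquad \bar\sigma\equiv|\kappa|^2\bar B_{00}=U_{SS}-\sigma .$$

The $\cos2\varphi$ and $\sin2\varphi$ terms vanish by (5.2). It remains to find $t_\chi=|A_\parallel^\chi|^2$ and $\bar t_\chi=|\bar A_\parallel^\chi|^2$. Two combinations are measured:

$$R_1=t_L+\bar t_R=\tfrac12(U_{\parallel\parallel}-{\rm Re}\,U^-_{\parallel\perp}),\qquad R_2=t_R+\bar t_L=\tfrac12(U_{\parallel\parallel}+{\rm Re}\,U^-_{\parallel\perp}).$$

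Put $u=|A_S^L|^2$. Then $t_L=|c_L|^2/u$ and $t_R=|c_R|^2/(\sigma-u)$, so $u$ fixes all four unknowns. The identity $\bar\sigma=|\bar c_R|^2/\bar t_R+|\bar c_L|^2/\bar t_L$ becomes

$$\bar\sigma=\frac{|\bar c_R|^2\,u}{R_1u-|c_L|^2}+\frac{|\bar c_L|^2\,(\sigma-u)}{R_2(\sigma-u)-|c_R|^2}. \tag{B.2}$$

Positivity of $\bar t_{L,R}$ restricts $u$ to the interval $|c_L|^2/R_1<u<\sigma-|c_R|^2/R_2$. On it, each term of (B.2) is a constant plus a positive multiple of the reciprocal of a positive, non-constant linear function. The right-hand side is strictly convex, so there are at most two solutions. Clearing denominators gives them as roots of a polynomial of degree at most two.

Since $R_1$ and $R_2$ are fixed, the solutions can differ only in $t_L+t_R-\bar t_L-\bar t_R$ and $t_L-t_R+\bar t_L-\bar t_R$. These are the numerators of the transverse rate asymmetry and of the CP-averaged forward-backward asymmetry. This proves Result 3(ii).

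## C The Counting Asymmetry

Integrate the untagged version of (2.2) over the angles with the weight ${\rm sgn}\sin\varphi$. Only the $\sin\theta_l\sin\varphi$ term survives. Its pure P-wave part is odd in $\cos\theta_K$ and drops out. Using $\int\sin\theta\,d\cos\theta=\pi/2$ and $\int|\sin\varphi|\,d\varphi=4$, the result is

$$\frac{9}{32\pi}\,\frac{2\sqrt2}{\sqrt3}\,\pi^2\,{\rm Im}(g_Sg_P^*U^-_{S\parallel})=\frac{3\sqrt6\,\pi}{16}\,{\rm Im}(g_Sg_P^*U^-_{S\parallel}).$$

Without P-wave strong phases $\Delta^-_{0\parallel}$ is imaginary, so (5.1) and (3.1) give $U^-_{S\parallel}=-i\kappa\sqrt2\,NA_7^D/3$. Weighting with ${\rm sgn}\,{\rm Re}(\kappa g_Sg_P^*)$, integrating over $m^2$ and dividing by the total rate $N+U_{SS}$ yields (5.5).

For known flavor, take the difference of the two P-wave distributions with the weight ${\rm sgn}(\cos\theta_K\sin\varphi)$. This gives

$$\frac{9}{32\pi}\cdot2\sqrt2\cdot\frac\pi2\cdot\frac23\cdot4\ \frac{{\rm Im}\,\Delta^-_{0\parallel}}{N}=-\frac{A_7^D}{2}.$$

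The squared ratio of the two asymmetries, with $|\kappa|^2=f_S/[(1-f_S)F_L]$, gives (5.6).

To estimate $\rho$, take $g_S$ constant and $g_P\propto1/(\xi+i)$, where $\xi=2(m-m_\phi)/\Gamma_\phi$. For $\Gamma_\phi=4.25$ MeV the window is $|\xi|<\xi_0\simeq5.6$. Put $D=\sqrt{4\xi_0\arctan\xi_0}$. If the two waves are in phase at the peak, $\rho=2\arctan\xi_0/D\simeq0.50$. If they are in quadrature, $\rho=\ln(1+\xi_0^2)/D\simeq0.62$.

## References

[1] C. Bobeth, G. Hiller and G. Piranishvili, JHEP 07 (2008) 106, arXiv:0805.2525.

[2] F. Krüger, L. M. Sehgal, N. Sinha and R. Sinha, Phys. Rev. D 61 (2000) 114028, hep-ph/9907386.

[3] C. Bobeth, G. Hiller and D. van Dyk, arXiv:1105.0376.

[4] S. Descotes-Genon and J. Virto, JHEP 04 (2015) 045, arXiv:1502.05509.

[5] LHCb collaboration, JHEP 11 (2021) 043, arXiv:2107.13428.

[6] *Prospects for Measuring CP-Violation in $B_s^0\to\phi\mu^+\mu^-$ via Time-Dependent Angular Analysis*, arXiv:2510.17646.

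[7] *Time-Dependent Precision Measurement of $B_s^0\to\phi\mu^+\mu^-$ Decay at FCC-ee*, arXiv:2506.08089.

[8] Y. Xie, P. Clarke, G. Cowan and F. Muheim, arXiv:0908.3627; S. Stone and L. Zhang, arXiv:0812.2832.

[9] B. Bhattacharya, A. Datta, M. Duraisamy and D. London, arXiv:1306.1911.

[10] LHCb collaboration, arXiv:1503.05362.

[11] M. Algueró et al., arXiv:2107.05301.

[12] A. S. Dighe, I. Dunietz and R. Fleischer, hep-ph/9804253.

[13] U. Egede, T. Hurth, J. Matias, M. Ramon and W. Reece, arXiv:1005.0571.

[14] J. Charles, A. Le Yaouanc, L. Oliver, O. Pène and J.-C. Raynal, hep-ph/9812358.

[15] M. Beneke, T. Feldmann and D. Seidel, hep-ph/0106067.

[16] G. Burdman and G. Hiller, hep-ph/0011266.

[17] S. Descotes-Genon, J. Matias, M. Ramon and J. Virto, arXiv:1207.2753.

[18] A. Cerri et al., arXiv:1812.07638.

[19] LHCb collaboration, arXiv:2605.07582.
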